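\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cG{\mathcal G}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\P{\mathbb P}

\begin{document}

\title[Non-classical complete linear series of large degree]{On non-classical complete linear series of large degree and a characterization of supersingular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, on a curve of genus $g\ge2$ in positive characteristic, every complete linear series of large degree is classical unless more than half of the Jacobian is supersingular. This threshold is sharp. On every curve, the number of degrees up to $T$ of non-classical complete series grows like an integral power of $\log T$. The exponent is at most $g-1$, with equality exactly for the supersingular curves defined over a finite field, and for these we obtain an asymptotic formula.
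\end{abstract}

\maketitle

{\bf Keywords:} non-classical linear series, Weierstrass point, supersingular curve, maximal curve.

{\bf MSC 2020:} 14H55, 14H40, 11G20

\section{Introduction}

Let $\cX$ be a smooth irreducible projective curve of genus $g\ge2$ over an algebraically closed field $\K$ of characteristic $p>0$. The members of a linear series of dimension $r$ on $\cX$ have exactly $r+1$ different multiplicities $\epsilon_0<\dots<\epsilon_r$ at a general point. These are the \emph{orders} of the series, which is \emph{classical} if $\epsilon_i=i$ for all $i$. In characteristic zero every series is classical, and the usual theory of Weierstrass points rests on this fact. Schmidt \cite{Schmidt} discovered that it fails in characteristic $p$. The orders then enter the formula for the number of Weierstrass points, see \cite{Laksov}, and they are the basis of the bounds of St\"ohr and Voloch \cite{SV} for the number of rational points.

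A series of degree smaller than $p$ is always classical \cite{SV}. In larger degree there are restrictions on the order sequence, as well as many examples on special curves; see \cite{GV}, \cite{Homma} and \cite[Chapter 7]{HKT}. The higher Weierstrass points of $\cX$ are attached to the multiples $|nD|$ of a divisor, for instance to the pluricanonical series, and in characteristic $p$ they were investigated by Neeman \cite{Neeman}. Here the curve is fixed and the degree tends to infinity, which leads to the following problem.

\medskip
\noindent\emph{Which curves carry non-classical complete linear series of arbitrarily large degree, and how many degrees occur?}
\medskip

Such curves exist. Recall that a curve over $\F_{q^2}$ is \emph{maximal}, respectively \emph{minimal}, if it has $q^2+1+2gq$, respectively $q^2+1-2gq$, rational points. A maximal curve with Frobenius map $\Phi$ and a rational point $P_0$ satisfies the fundamental equation $qP+\Phi(P)\sim(q+1)P_0$ for every point $P$; see \cite{FGT} and \cite[Section 9.8]{HKT}. It remains maximal over $\F_{q^{2n}}$ for odd $n$. Hence, for large odd $n$, the series $|(q^n+1)P_0|$ has dimension $q^n+1-g$ and has $q^n$ among its orders. We are not aware of an earlier answer to the problem for arbitrary curves.

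Our purpose is to show that this phenomenon is always caused by supersingular factors of the Jacobian $J$ of $\cX$, and to measure it. Let $\nu(T)$ be the number of integers $d\le T$ such that \emph{some} complete linear series of degree $d$ on $\cX$ is non-classical. Let $s$ be the dimension of the largest supersingular abelian subvariety of $J$. The main results are as follows; all implied constants depend on $\cX$.

\begin{theorem}\label{th:1}
There is an integer $e=e(\cX)$ such that $1+\nu(T)\asymp(\log T)^e$ as $T\to\infty$, and
$$0\le e\le\max\{0,\,2s-g-1\}.$$
In particular, if $2s\le g+1$ then every complete linear series of sufficiently large degree on $\cX$ is classical. The upper bound is attained by infinitely many curves with $(g+1)/2<s<g$, among them a curve with $2s=g+2$.
\end{theorem}

\begin{theorem}\label{th:2}
The equality $e(\cX)=g-1$ holds if and only if $\cX$ is supersingular and can be defined over a finite field. In this case, let $q$ be the least power of $p$ such that $\cX$ has a maximal or minimal model over $\F_{q^2}$. Then
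$$\nu(T)=\frac{c}{(g-1)!}\left(\frac{\log T}{\log q}\right)^{g-1}+O\big((\log T)^{g-2}\big),$$
where $c=2^{g-2}$ if $\cX$ is hyperelliptic and $c=1$ otherwise.
\end{theorem}

The condition $2s\le g+1$ holds whenever $J$ is simple, and whenever the $p$-rank of $\cX$ is at least $(g-1)/2$. Such a curve, for example any ordinary curve, has only finitely many non-classical pluricanonical series. Theorem \ref{th:2} characterizes the curves attaining the Hasse--Weil bound over some finite field in terms of order sequences, and recovers the smallest such field. For odd $p$ the pluricanonical series suffice for the characterization (Corollary \ref{cor:pluri}). For curves over finite fields we also give a necessary and sufficient condition for $e(\cX)>0$ (Proposition \ref{prop:criterion}). Our proof provides no effective bound for the last non-classical degree when $e(\cX)=0$.

The main tools are the Mordell--Lang theorems of Hrushovski \cite{Hrushovski} and of Moosa and Scanlon \cite{MS}. They were combined by Ghioca and Yang \cite{GY}, and used by Xie and Yang \cite{XY1,XY2} to describe the multiples of a point that lie on a subvariety of an algebraic group; the role of supersingularity in that question is visible in their work. Proposition \ref{prop:structure} follows the same approach, keeping track of the non-supersingular part of $J$. We also need characteristic $p$ versions of two results on complex theta divisors, due to Debarre and Fahlaoui \cite{DF} (see also \cite{AH}) and to Schreieder \cite{Schreieder}. We prove these versions in Lemma \ref{lem:DF} and Proposition \ref{prop:summand} by means of the Gauss map, used in the manner of Andreotti \cite{Andreotti}.

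Section \ref{sec:prel} collects the background on theta divisors, abelian varieties and sums of powers. The two theorems are proved in Section \ref{sec:results}.

\section{Preliminary results}\label{sec:prel}

\subsection{Linear series and the theta divisor}

Fix a point $P_0\in\cX$, defined over a finite field if $\cX$ is, and a canonical divisor $K$. We identify the class of a divisor $D$ with the point $[D-(\deg D)P_0]$ of $J$. Thus $0\in\cX\subset J$, and the effective classes of degree $d$ form the sum $W_d$ of $d$ copies of $\cX$. Put $W=W_{g-1}$. For $N\in\Z$ and $Y\subseteq J$, the symbol $NY$ always denotes the image of $Y$ under multiplication by $N$. Subvarieties are closed and irreducible, and are defined over $\K$ unless another field is specified.

The following facts hold in every characteristic; see \cite[Sections 5, 6 and 13]{Milne}.
\begin{itemize}
\item[(W1)] The divisor $W$ defines a principal polarization, so no non-zero translation preserves it. It is preserved by the involution $\iota\colon D\mapsto K-D$.
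\item[(W2)] For $0\le d\le g-1$, one has $a+W_d\subseteq W$ if and only if $a\in W_{g-1-d}$.
\item[(W3)] The effective divisors $D$ of degree $g-1$ with $h^0(D)=1$ form a smooth dense open subset $W^\circ$ of $W$. For such $D$ there is a unique $\cG(D)\in|K|$ with $\cG(D)\ge D$. A differential with divisor $\cG(D)$, seen as a linear form on ${\rm Lie}(J)$, defines the tangent space of $W$ at $D$.
\end{itemize}
The \emph{Gauss map} $\cG\colon W^\circ\to|K|$ has finite fibres, since a canonical divisor has finitely many effective subdivisors. Define
$$S=\{N\in\Z\;\colon\; N\cX\text{ is contained in a translate of }W\}.$$
This set does not depend on $P_0$, and $S=-S$ by (W1).

\begin{lemma}\label{lem:S}
Let $N\ge g$. There is a non-classical complete linear series of degree $N+g-1$ on $\cX$ if and only if $N\in S$. Hence $\nu(T)=|S\cap[1,T]|+O(1)$.
\end{lemma}

\begin{proof}
A complete series $|D|$ of degree $N+g-1$ has dimension $N-1$. It is non-classical exactly when $\epsilon_{N-1}\ge N$, that is, when $h^0(D-NP)>0$ for general $P$. As $W$ is closed, this means $D-N\cX\subseteq W$.
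\end{proof}

To eliminate the unknown translation we use the closed set
$$Z=\{(z_1,\dots,z_g)\in J^g\;\colon\;\text{there is }a\in W\text{ with }a+z_i\in W\text{ for all }i\}.$$

\begin{lemma}\label{lem:Z}
Let $Y$ be a subvariety of $J$. If $Y^g\subseteq Z$, then $Y$ lies in a translate of $W$. The converse holds when $0\in Y$. In particular, $Z\ne J^g$.
\end{lemma}

\begin{proof}
The converse is clear. Suppose that $Y$ lies in no translate of $W$, and put $A_0=W$. Given a closed set $A_{i-1}$, pick a point in each of its components. Since $Y$ is irreducible, there is $z_i\in Y$ with $a+z_i\notin W$ for each chosen point $a$. Put $A_i=A_{i-1}\cap(W-z_i)$. By induction $\dim A_i\le g-1-i$. Thus $A_g$ is empty, which says that $(z_1,\dots,z_g)\notin Z$.
\end{proof}

\begin{lemma}\label{lem:DF}
Let $Y$ be a subvariety of a translate of $W$, and $A$ an abelian subvariety of $J$ with $Y+A=Y$. Then $\dim Y+\dim A\le g-1$.
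\end{lemma}

\begin{proof}
We may suppose $Y\subseteq W$. Let $j$ be the minimum of $h^0$ on $Y$, attained at $D$. If $j\ge2$, then $Y-P+Q\subseteq W$ for all $P,Q\in\cX$, and $h^0(D-P+Q)=j-1$ for general $P,Q$ by Riemann--Roch. After finitely many translations we can therefore assume that $Y$ meets $W^\circ$. For $D\in Y\cap W^\circ$ we have $D+A\subseteq W$. By (W3), $\cG(D)$ comes from a differential vanishing on ${\rm Lie}(A)$. These canonical divisors form a projective space of dimension $g-1-\dim A$, and $\cG$ has finite fibres.
\end{proof}

\subsection{Abelian varieties and the Mordell--Lang theorem}

An abelian variety is \emph{supersingular} if it is geometrically isogenous to a power of a supersingular elliptic curve; a curve is supersingular if its Jacobian is. Over $\F_Q$ the Frobenius endomorphism is semisimple, and the variety is supersingular exactly when every eigenvalue is $\sqrt Q$ times a root of unity; see \cite{Tate} and \cite{Oort}. In that case the Frobenius endomorphism over a suitable extension is multiplication by a power of $p$. Therefore a curve has a maximal or minimal model if and only if it is supersingular and can be defined over a finite field.

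Let $B$ be the sum of the simple abelian subvarieties of $J$ that are not supersingular, and put $b=\dim B=g-s$. The quotient $J/B$ is supersingular, and every homomorphism from $B$ to a supersingular variety is zero. Note that $2s-g-1=g-1-2b$.

Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\K$. We use the next two theorems in the form recalled in \cite[Section 2.1]{XY1}.

\begin{theorem}{\rm\cite[Theorem 1.1]{Hrushovski}}\label{th:H}
Let $A$ be an abelian variety over $\Omega$, and $V$ a subvariety over $\Omega$ that has dense intersection with a finitely generated subgroup of $A(\Omega)$. Then $V$ is a translate of $h^{-1}(V_0)$, where $h$ is a surjective homomorphism from an abelian subvariety of $A$ to an abelian variety $A_0$, and both $A_0$ and its subvariety $V_0$ are defined over a finite field.
\end{theorem}

\begin{theorem}{\rm\cite[Theorem B]{MS}}\label{th:MS}
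Let $A_0$ be an abelian variety over $\F_Q$ with Frobenius endomorphism $F$. Let $\Gamma\subset A_0(\Omega)$ be a finitely generated group with $F(\Gamma)\subseteq\Gamma$, and let $V_1\subseteq A_0$ be a closed set defined over $\Omega$. Then $V_1\cap\Gamma$ is a finite union of sets $O+\Delta$, where $\Delta$ is a subgroup of $\Gamma$ and
$$O=\Big\{\alpha_0+\sum_{i=1}^rF^{kt_i}(\alpha_i)\;\colon\;t_1,\dots,t_r\ge0\Big\}\subseteq\Gamma$$
for some $r\ge0$, $k\ge1$ and $\alpha_0,\dots,\alpha_r\in A_0(\Omega)$.
\end{theorem}

\subsection{Sums of powers}

By a \emph{$p$-set of rank $r$} we mean a set of integers of the form
\begin{equation}\label{eq:E}
E=\Big\{\frac{m_0+m_1\Lambda^{t_1}+\dots+m_r\Lambda^{t_r}}{\Lambda-1}\;\colon\;t_1,\dots,t_r\ge0\Big\},
\end{equation}
where $\Lambda>1$ is a power of $p$, the $m_i$ are integers, and $m_1\cdots m_r\ne0$. A $p$-set of rank $0$ is a singleton.

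\begin{lemma}\label{lem:count}
If $E$ is a $p$-set of rank $r$, then $|E\cap[-T,T]|\asymp(\log T)^r$.
\end{lemma}

\begin{proof}
We may assume $r\ge1$ and count the sums $\sigma=\sum_{i\ge1}m_i\Lambda^{t_i}$ with $|\sigma|\le T$. Put $M=\sum_{i\ge1}|m_i|$ and choose an integer $k$ with $\Lambda^k>2M$.

Tuples with $t_i\equiv ik\pmod{rk}$ give pairwise distinct sums, because in the difference of two such sums the highest surviving term exceeds all the others together. This gives the lower bound.

For the upper bound, represent $\sigma$ with $\sum t_i$ minimal and put $\tau=\lceil\log_\Lambda T\rceil$. Suppose $\max t_i>\tau+rk$. Then there is $u\ge\tau$ such that $u+k<\max t_i$ and no $t_i$ lies in $(u,u+k]$. The sum of the terms with $t_i>u+k$ is divisible by $\Lambda^{u+k}$ and has absolute value at most $T+M\Lambda^u<\Lambda^{u+k}$, so it vanishes. Lowering each of their exponents by one does not change $\sigma$, against minimality. Hence all $t_i\le\tau+rk$.
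\end{proof}

We recall the theorem on unit equations, see \cite{ESS}: in a finitely generated subgroup of $\C^*$, the equation $x_1+\dots+x_n=0$ has, up to scaling, only finitely many solutions with no vanishing proper subsum.

\begin{lemma}\label{lem:real}
Let $\beta,c_0,\dots,c_r\in\C$, where $|\beta|>1$ and $\beta/\bar\beta$ is not a root of unity. Then only finitely many real numbers have the form $c_0+\sum_{i=1}^rc_i\beta^{t_i}$ with integers $t_i\ge0$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Suppose there is an infinite sequence of distinct real numbers $x$ of this form. If $c_i=0$ for some $i\ge1$, or if some $t_i$ or some $t_i-t_j$ with $i\ne j$ is constant on a subsequence, then the number of terms can be reduced. So, after reordering and passing to a subsequence, all $t_i$ and all $t_1-t_j$ with $j>1$ tend to infinity.

Expand the equation $x-\bar x=0$, and pass to a subsequence on which a minimal vanishing subsum containing $c_1\beta^{t_1}$ always involves the same terms. The ratios of these terms take finitely many values. Comparing absolute values, the only other term of the subsum is $\bar c_1\bar\beta^{t_1}$. Thus $(\beta/\bar\beta)^{t_1}$ takes finitely many values, a contradiction.
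\end{proof}

\section{The non-classical degrees of $\cX$}\label{sec:results}

We first determine the shape of $S$ for an arbitrary curve, and then study the curves for which $S$ is as large as possible.

\subsection{The order of growth of $\nu(T)$}

This subsection is devoted to Theorem \ref{th:1}. Let $\xi\in J^g(\Omega)$ be a generic point of $\cX^g$ over $\K$. By Lemma \ref{lem:Z},
$$S=\{N\in\Z\;\colon\;N\xi\in Z\}.$$
By Chow's rigidity theorem, every abelian subvariety of $J^g$ over $\Omega$ is defined over $\K$. Since $\cX^g$ generates $J^g$, it follows that
\begin{equation}\label{eq:dense}
\text{no non-zero multiple of $\xi$ lies in a proper algebraic subgroup of $J^g$.}
\end{equation}

\begin{proposition}\label{prop:structure}
The set $S$ is a finite union of $p$-sets. They can be chosen so that $N\xi+B^g\subseteq Z$ whenever $N$ belongs to one of positive rank.
\end{proposition}

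\begin{proof}
Let $V\subseteq Z$ be a component of the Zariski closure of $S\xi$ over $\Omega$. It suffices to describe $S_V=\{N\colon N\xi\in V\}$. If $V$ is a point, then $S_V$ is a singleton by \eqref{eq:dense}. Otherwise we apply Theorem \ref{th:H} to $V$ and $\Z\xi$. The abelian subvariety appearing there contains a non-zero multiple of $\xi$, so it is $J^g$. Thus $V=h^{-1}(V_1)$, where $h\colon J^g\to A_0$ is surjective, $A_0$ is defined over a finite field $\F_Q$, and $V_1$ is closed. Moreover $V_1\ne A_0$, as $Z\neq J^g$.

Enlarge $Q$ so that all endomorphisms of $A_0$, and hence all its abelian subvarieties, are defined over $\F_Q$. We can also arrange that $Q$ is a square, and that for each eigenvalue $\beta$ of the Frobenius endomorphism $F$ either $\beta=\sqrt Q$ or $\beta/\bar\beta$ is not a root of unity. These properties persist when $F$ is replaced by a power.

Apply Theorem \ref{th:MS} to $\Gamma=\Z[F]h(\xi)$, and let $O+\Delta$ be one of the resulting sets. Splitting $\Delta$ into finitely many cosets, we can assume that its closure is an abelian subvariety $H$. Then $O+H\subseteq V_1$, so $A=A_0/H$ is non-zero. Let $\pi\colon J^g\to A$ be the induced map, $\theta=\pi(\xi)$, and $\bar O$ the image of $O$ in $A$. We have $\pi^{-1}(\bar O)\subseteq V$, and $S_V$ is the union of the finitely many sets
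$$S'=\{N\in\Z\;\colon\;N\theta\in\bar O\}.$$

From now on regard $\Z[F]$ as a subring of ${\rm End}(A)$, and put $F_1=F^k$. The points $\alpha_0+\dots+\alpha_r$ and $(F^k-1)\alpha_i$, $1\le i\le r$, lie in $\Gamma$, so their images in $A$ are $u_0\theta$ and $u_i\theta$ with $u_0,\dots,u_r\in\Z[F]$. By \eqref{eq:dense}, no non-zero endomorphism of $A$ kills $\theta$. Hence $N\in S'$ if and only if
\begin{equation}\label{eq:ring}
N=u_0+\sum_{i=1}^ru_i\,(1+F_1+\dots+F_1^{t_i-1})\quad\text{in }\Z[F]
\end{equation}
for some $t_1,\dots,t_r\ge0$.

Suppose that $F$ has an eigenvalue $\beta\ne\sqrt Q$ on $A$. Applying the homomorphism $\Z[F]\to\C$, $F\mapsto\beta$, to \eqref{eq:ring} and using Lemma \ref{lem:real} for $\beta^k$, we find that $S'$ is finite.

In the remaining case $F$ is multiplication by $\sqrt Q$ on $A$. Then $\Z[F]=\Z$, and \eqref{eq:ring} shows that $S'$ is a $p$-set with $\Lambda=Q^{k/2}$. Furthermore $A$ is supersingular, so $\pi(B^g)=0$. Thus $N\xi+B^g\subseteq\pi^{-1}(\bar O)\subseteq Z$ for $N\in S'$.
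\end{proof}

Fix a decomposition of $S$ as in Proposition \ref{prop:structure}, and let $e$ be the largest rank occurring in it. Since $S=-S$, Lemmas \ref{lem:S} and \ref{lem:count} give
\begin{equation}\label{eq:growth}
1+\nu(T)\asymp(\log T)^e.
\end{equation}
To bound $e$ we show that the summands in \eqref{eq:E} can be applied to independent points of the curve.

\begin{proposition}\label{prop:decouple}
Let $E$ be a member of the decomposition, written as in \eqref{eq:E}, with $r\ge1$. Let $\cX'\subset J$ be an irreducible curve with $(\Lambda-1)\cX'=\cX$. Then for all $t_1,\dots,t_r\ge0$ the variety
$$Y=B+m_0\cX'+m_1\Lambda^{t_1}\cX'+\dots+m_r\Lambda^{t_r}\cX'$$
lies in a translate of $W$. Its dimension is $b+r$ if $m_0=0$, and $b+r+1$ otherwise.
\end{proposition}

\begin{proof}
Replacing each $m_i$, $i\geq1$, by $m_i\Lambda^{t_i}$ replaces $E$ by a subset, so we may take $t_1=\dots=t_r=0$.

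An isogeny from $J/B$ to a power of a supersingular elliptic curve factors as a purely inseparable isogeny $J/B\to A_1$ followed by an \'etale one. Then $A_1$ can be defined over a finite field, and for a suitable such field $\F_Q$ its Frobenius endomorphism $F$ is multiplication by a power of $\Lambda$. Let $\rho\colon J^g\to A_1^g$ be the induced map; its fibres are the cosets of $B^g$. The set $\{z\colon z+B^g\subseteq Z\}$ is closed and defined over $\K$, and it equals $\rho^{-1}(Z_1)$ for a closed set $Z_1$ defined over $\K$.

Let $\xi'$ be a generic point of $(\cX')^g$ with $(\Lambda-1)\xi'=\xi$, and $\theta=\rho(\xi')$. By Proposition \ref{prop:structure},
\begin{equation}\label{eq:orbit}
m_0\theta+\sum_{i=1}^rm_iF^{n_i}(\theta)\in Z_1\qquad\text{for all }n_1,\dots,n_r\ge0.
\end{equation}
We claim that the closure over $\Omega$ of the $F$-orbit of $\theta$ contains $\rho((\cX')^g)$. The closures of the sets $\{F^n(\theta)\colon n\ge j\}$ decrease with $j$, so they stabilize at a closed set $V$ with $F(V)=V$. On points, $F$ acts through the automorphism $x\mapsto x^Q$ of $\Omega$. Hence $V$ is defined over $\F_Q\subset\K$, and $\theta\in V$ because $F$ is bijective. As $\theta$ is a generic point of $\rho((\cX')^g)$ over $\K$, the claim follows.

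Taking closures in \eqref{eq:orbit} one index at a time, we may replace the points $F^{n_i}(\theta)$ by arbitrary $\K$-points of $\rho((\cX')^g)$. The resulting relation is defined over $\K$, so the remaining $\theta$ can be specialized as well. This gives $Y^g\subseteq Z$, and Lemma \ref{lem:Z} applies.

Finally, let $Y'\ne J$ be a subvariety and $m\ne0$. Then $\dim(Y'+m\cX')=\dim Y'+1$, for otherwise $Y'$ would be invariant under the differences of points of $m\cX'$, which generate $J$. Since $Y\ne J$, this yields the dimension of $Y$.
\end{proof}

\begin{corollary}\label{cor:bound}
If $e>0$, then $e\le g-1-2b$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:DF} with $A=B$ to the variety $Y$ attached to a member of rank $e$.
\end{proof}

Over a finite field the construction can be reversed.

\begin{proposition}\label{prop:criterion}
Let $\cX$ be defined over a finite field.
\begin{enumerate}
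\item One has $e>0$ if and only if $B+N\cX$ lies in a translate of $W$ for some $N\ne0$.
\item If $1\le r\le g-1$ and $B$ lies in a translate of $W_{g-1-r}$, then $e\ge r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $e>0$, then $(B+N\cX)^g\subseteq Z$ for some $N\ne0$ by Proposition \ref{prop:structure}, and Lemma \ref{lem:Z} gives one implication in (1). Choose a finite field of definition for $\cX$, $P_0$ and $B$ whose Frobenius endomorphism acts on $J/B$ as a power $\Lambda>1$ of $p$. This endomorphism preserves $\cX$, so $\Lambda^t\cX\subseteq B+\cX$ for all $t\geq0$. Under the condition in (1) we obtain $N\Lambda^t\in S$ for all $t$. Under the condition in (2) we obtain $(\Lambda^{t_1}+\dots+\Lambda^{t_r})\cX\subseteq B+W_r$, so that $S$ contains a $p$-set of rank $r$.
\end{proof}

\begin{proposition}\label{prop:example}
Let $p\ge5$, and let $\ell\ne p$ be an odd prime such that $p$ has odd order modulo $\ell$ and $2$ is a power of $p$ modulo $\ell$. The curve $\cX\colon y^p-y=x^{2\ell}$ has
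$$g=\frac{(p-1)(2\ell-1)}2,\qquad s=\frac{(p-1)\ell}2,\qquad e=2s-g-1=\frac{p-3}2.$$
\end{proposition}

\begin{proof}
The curve $\cX$ has the stated genus and is a double cover of $\cY\colon y^p-y=x^\ell$, which has genus $g'=(p-1)(\ell-1)/2$. We use standard facts on Gauss sums, see \cite[Chapters 10 and 11]{BEW}. Over $\F_Q$ with $Q\equiv1\pmod{2\ell}$, the Frobenius eigenvalues of $\cY$ are the numbers $-G(\chi,\psi)$, where $\chi$ has order $\ell$ and $\psi$ is a non-trivial additive character of $\F_p$ composed with the trace. The remaining eigenvalues of $\cX$ are the numbers $-G(\chi\eta,\psi)$, where $\chi^\ell=1$ and $\eta$ is the quadratic character.

Let $\chi$ have order $\ell$. Since $G(\chi^p,\psi)=G(\chi,\psi)$, the hypothesis gives $G(\chi^2,\psi)=G(\chi,\psi)$. The Hasse--Davenport relation
$$\chi(4)\,G(\chi,\psi)\,G(\chi\eta,\psi)=G(\chi^2,\psi)\,G(\eta,\psi)$$
and $G(\eta,\psi)^2=\pm Q$ show that all the remaining eigenvalues are $\sqrt Q$ times roots of unity. On the other hand, let $f$ be the order of $p$ modulo $\ell$. By Stickelberger's theorem, a $p$-adic valuation $v$ with $v(Q)=1$ takes on $G(\chi,\psi)$ a value in $\frac1{f\ell}\Z$. This value is not $1/2$, as $f\ell$ is odd.

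Therefore $B$ is the pull-back of the Jacobian of $\cY$, and $b=g'$. Every class of degree $b$ on $\cY$ is effective, so $B$ lies in a translate of $W_{2b}$. Proposition \ref{prop:criterion} gives $e\ge g-1-2b=(p-3)/2$, and Corollary \ref{cor:bound} gives equality.
\end{proof}

The hypotheses of Proposition \ref{prop:example} hold for $\ell=7$ and every odd prime $p\equiv2,4\pmod7$. They also hold for $(p,\ell)=(5,79)$, since $5$ generates the group of the $39$ non-zero squares modulo $79$, which contains $2$. In the latter case $g=314$, $s=158$ and $e=1$. Together with \eqref{eq:growth} and Corollary \ref{cor:bound}, this proves Theorem \ref{th:1}.

\subsection{The curves with $e(\cX)=g-1$}

We turn to Theorem \ref{th:2}. When $e=g-1$, Proposition \ref{prop:decouple} writes a translate of $W$ as a sum of curves, and our first task is to identify the possible summands.

Let $\phi\colon\cX\to\P^{g-1}$ be the canonical map. Points of $\P^{g-1}$ are lines in ${\rm Lie}(J)$, and hyperplanes of $\P^{g-1}$ are elements of $|K|$. For $v\in\P^{g-1}$, let $H_v\subset|K|$ consist of the hyperplanes through $v$. Call $v$ \emph{symmetric} if $\iota(Y)=Y$ for every subvariety $Y\subset W$ of dimension $g-2$ that meets $W^\circ$ and satisfies $\cG(Y\cap W^\circ)\subseteq H_v$.

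\begin{lemma}\label{lem:hyp}
If $\cX$ is hyperelliptic and $g\ge3$, then every $v\notin\phi(\cX)$ is symmetric.
\end{lemma}

\begin{proof}
Let $x\colon\cX\to\P^1$ be the double cover, so that $|K|$ is the $(g-1)$-th symmetric power of $\P^1$. The pull-back of $H_v$ to $(\P^1)^{g-1}$ is a hypersurface $R$ of multidegree $(1,\dots,1)$, invariant under permutations of the coordinates. The irreducible factors of its equation partition the variables in a permutation-invariant way. The partition into singletons is excluded because $H_v$ has no base point. Hence $R$ is irreducible, and each projection $R\to(\P^1)^{g-2}$ is birational.

A variety $Y$ as in the definition is the image of a component $R'$ of the preimage of $R$ in $\cX^{g-1}$. Let $M$ be the stabilizer of $R'$ in the Galois group $(\Z/2\Z)^{g-1}$. It is enough to prove that $(1,\dots,1)\in M$, as this element induces $\iota$. Each projection $R'\to\cX^{g-2}$ is dominant, so $M$ maps onto each coordinate quotient $(\Z/2\Z)^{g-2}$. Thus $M$ is the whole group or the subgroup of vectors of even weight. This settles the case $g=3$.

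Let $g\ge4$ and suppose that $M$ has index $2$. Then all the projections $R'\to\cX^{g-2}$ are birational. For a generic point $(P_1,\dots,P_{g-1})$ of $R'$, the assignment $P_1\mapsto P_{g-1}$ is therefore an automorphism of $\cX$ over $\K(P_2,\dots,P_{g-2})$. Since $g\ge2$, this automorphism is defined over $\K$. So $x(P_1)$ and $x(P_{g-1})$ are algebraically dependent over $\K$, whereas any $g-2\ge2$ coordinates on $R$ are independent.
\end{proof}

\begin{lemma}\label{lem:nonhyp}
If $\cX$ is not hyperelliptic, then every irreducible projective curve $\Sigma\ne\phi(\cX)$ in $\P^{g-1}$ contains infinitely many symmetric points.
\end{lemma}

\begin{proof}
By Samuel's theorem \cite[Theorem IV.3.9]{Hartshorne}, no point lies on all tangent lines of $\phi(\cX)$. Let $v\in\Sigma\setminus\phi(\cX)$. Then $H_v$ has no base point and the projection from $v$ is separable on $\cX$. The incidence variety $I_v\subset\cX\times H_v$ is a projective bundle over $\cX$, hence smooth and irreducible, and $I_v\to H_v$ is a finite separable cover of degree $2g-2$. Its monodromy group $M_v$ acts transitively on the points of the generic member of $H_v$.

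Let $D$ be a generic point of a variety $Y$ as in the definition. Since $\cG$ has finite fibres, $\cG(D)$ is a generic point of $H_v$. If some element of $M_v$ carries $D$ to $\cG(D)-D$, then these two divisors have the same locus over $\K$, and $\iota(Y)=Y$. For $g=3$ such an element always exists, because a transitive group of degree $4$ contains a $4$-cycle or the regular Klein group. For $g\ge4$ we show that, for infinitely many $v$, the group $M_v$ is $2$-transitive and contains a transposition, so that it is the full symmetric group. Recall that $\cX$ then has at most two pencils of degree $3$.

Suppose that the projection from $v$ has degree $n\ge2$ on $\cX$. Its image is non-degenerate in $\P^{g-2}$, so $(2g-2)/n\ge g-2$. Hence either $n=2$, or $g=4$, $n=3$ and the image is a conic. As ${\rm Aut}(\cX)$ is finite, only finitely many subfields of $\K(\cX)$ arise in this way. Two distinct points $v$ cannot give the same proper subfield: the corresponding spaces of differentials meet non-trivially and span $H^0(K)$, while $\phi$ is birational. So the projection is birational for all but finitely many $v$. For these $v$, the triples $(P,Q,\Delta)$, where $P,Q$ have distinct projections and $P+Q\le\Delta\in H_v$, form a projective bundle over an open subset of $\cX^2$. Its irreducibility means that $M_v$ is $2$-transitive.

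For general $P$ the series $|K-2P|$ has no base point, since $P$ is unramified in the pencils of degree $3$. The map that it defines is separable. Indeed, otherwise the tangent lines of $\phi(\cX)$ would meet pairwise, and so would be concurrent or coplanar. Thus the general element of the irreducible variety of tangent hyperplanes is a divisor
$$\Delta=2P+P_3+\dots+P_{2g-2}$$
with distinct points $P,P_3,\dots,P_{2g-2}$. This variety lies in no $H_v$, so $\Delta$ can be chosen, as a hyperplane, to avoid any given finite subset of $\Sigma$. It meets $\Sigma$ nevertheless. Hence $H_v$ contains such a divisor $\Delta$ for infinitely many $v\in\Sigma\setminus\phi(\cX)$. Over the completed local ring of $H_v$ at $\Delta$, the cover $I_v$ splits into local pieces of degrees $2,1,\dots,1$. The first is integral because $I_v$ is smooth, and it yields a transposition in $M_v$.
\end{proof}

\begin{proposition}\label{prop:summand}
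Let $W=C+Y$, where $C$ and $Y$ are subvarieties of $J$ of dimensions $1$ and $g-2$. Then $C$ is a translate of $\cX$ or of $-\cX$.
\end{proposition}

\begin{proof}
This is obvious for $g=2$, so let $g\ge3$. For general $z\in C$ let $v(z)\in\P^{g-1}$ be the tangent direction of $C$ at $z$. The variety $Y+z$ meets $W^\circ$, and through each of its points $y+z$ passes the curve $y+C\subseteq W$. By (W3),
$$\cG\big((Y+z)\cap W^\circ\big)\subseteq H_{v(z)}.$$
Since $\cG$ is dominant, $v(z)$ is not constant. Let $\Sigma$ be the closure of the set of its values.

If $\Sigma\ne\phi(\cX)$, then Lemmas \ref{lem:hyp} and \ref{lem:nonhyp} give infinitely many $z$ with $K-Y-z=Y+z$. For any two of them, $Y$ is invariant under translation by $2(z-z')$, and so is $W$. This contradicts (W1).

Hence, for a general $z$, we have $v(z)=\phi(P)$ with $P\in\cX$. For each $D\in(Y+z)\cap W^\circ$, the point $P$ occurs in $D$ or in $\cG(D)-D$. By irreducibility and dimension, $Y+z$ or $\iota(Y+z)$ equals $P+W_{g-2}$. Now (W2) shows that $C-z+P$, respectively $z-C+P$, is contained in $\cX$.
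\end{proof}

Next we determine the multiples of $\cX$ that are translates of $\cX$. Let
$$U=\{u\in\Z\;\colon\;u\cX\text{ is a translate of }\cX\}.$$

\begin{lemma}\label{lem:U}
\begin{enumerate}
\item Let $m,n$ be non-zero integers with $p\nmid n$. If $m\cX$ is a translate of $n\cX$, then $m/n\in U$.
\item The set $U$ has an element $u$ with $|u|>1$ if and only if $\cX$ has a maximal or minimal model. In this case, with $q$ as in Theorem \ref{th:2}, there is $\lambda\in\{q,-q\}$ such that $U=\{\pm\lambda^t\colon t\ge0\}$ if $\cX$ is hyperelliptic, and $U=\{\lambda^t\colon t\ge0\}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W1), no non-zero translation preserves $\cX$. Hence $\cX\to n\cX$ is generically injective, and it is birational since $p\nmid n$. So there are a morphism $f\colon\cX\to\cX$ and $a\in J$ with $nf(P)=mP+a$ for all $P$. The induced endomorphism of $J$ satisfies $nf_*=m$. As it is integral over $\Z$, the number $u=m/n$ is an integer and $f_*=u$. Then $f(P)-uP$ is constant, and (1) follows.

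In particular, $U$ is the set of integers of the form $f_*$ for a non-constant morphism $f\colon\cX\to\cX$. By the Hurwitz formula such an $f$ is purely inseparable, and $\deg f=f_*f^*=u^2$. We have $-1\in U$ exactly when the divisors $P+f(P)$ are all linearly equivalent for some $f$, that is, when $\cX$ is hyperelliptic.

If $|u|>1$, then $f$ provides an isomorphism between $\cX$ and its conjugate under $x\mapsto x^{u^2}$. So $\cX$ is defined over $\bar\F_p$, and by Galois descent it has a model over $\F_{u^2}$ with Frobenius map $f$. This model is maximal if $u<0$ and minimal if $u>0$. Conversely, the Frobenius map of a maximal or minimal model over $\F_{Q^2}$ gives an element $\mp Q$ of $U$.

Finally, a purely inseparable map from $\cX$ factors through any purely inseparable map of smaller or equal degree. Hence $u/u'\in U$ whenever $u,u'\in U$ and $|u'|\le|u|$. Since $U$ is closed under products, (2) follows.
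\end{proof}

Let $S_0$ be the set of the integers $\pm(u_1+\dots+u_{g-1})$ with $u_i\in U$. Clearly $S_0\subseteq S$.

\begin{proposition}\label{prop:top}
Let $E$ be a member of rank $g-1$ of the decomposition of $S$. Then $E\subseteq S_0$.
\end{proposition}

\begin{proof}
Fix $t_1,\dots,t_{g-1}$ and put $C_i=m_i\Lambda^{t_i}\cX'$. By Proposition \ref{prop:decouple}, we have $b=0$ and $m_0=0$, and $C_1+\dots+C_{g-1}$ is a translate of $W$. Proposition \ref{prop:summand} shows that $C_i$ is a translate of $\delta_i\cX$ with $\delta_i=\pm1$. Multiplying by $\Lambda-1$ and using Lemma \ref{lem:U}(1), we find
$$u_i:=\delta_i\,\frac{m_i\Lambda^{t_i}}{\Lambda-1}\in U.$$
The element of $E$ under consideration is $\sum\delta_iu_i$. It lies in $S_0$ if $\cX$ is hyperelliptic or if all the $\delta_i$ agree.

Suppose that exactly $d$ of the signs are negative, with $0<d<g-1$. Then $a-W_d+W_{g-1-d}=W$ for some $a\in J$, and (W2) gives $a-W_d\subseteq W_d$. Thus $a$ is the class of a divisor of degree $2d$ whose complete series has dimension at least $d$. By Clifford's theorem \cite[Theorem IV.5.4]{Hartshorne}, $\cX$ is hyperelliptic.
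\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
If $e=g-1$, then $U$ is infinite by Proposition \ref{prop:top}. By Lemma \ref{lem:U}, $\cX$ has a maximal or minimal model, so it is supersingular and defined over a finite field.

Conversely, assume that $\cX$ has such a model. By Corollary \ref{cor:bound}, Proposition \ref{prop:top} and Lemma \ref{lem:count}, the set $S\setminus S_0$ has $O((\log T)^{g-2})$ elements in $[1,T]$. By Lemma \ref{lem:U}, the elements of $S_0$ are of the form
$$\pm q^{t_1}\pm\dots\pm q^{t_{g-1}},\qquad t_1\ge\dots\ge t_{g-1}\ge0.$$
Those with $t_i-t_{i+1}\le1$ for some $i$ lie in finitely many $p$-sets of rank at most $g-2$, and can be absorbed in the error term.

For the others, the representation is unique. Indeed, $q^{t_{g-1}}$ is the highest power of $q$ dividing the sum, its sign is read off modulo $q^{t_{g-1}+2}$, and one continues by induction. Moreover, the absolute value of the sum lies between $q^{t_1}/2$ and $2q^{t_1}$. The number of such tuples of exponents with $t_1\le\log_qT+O(1)$ is
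$$\frac{(\log_qT)^{g-1}}{(g-1)!}+O\big((\log T)^{g-2}\big).$$
Each tuple gives $2^{g-1}$ elements of $S_0$ if $\cX$ is hyperelliptic and two otherwise, and half of them are positive. The asymptotic formula now follows from Lemma \ref{lem:S}, and it implies $e=g-1$.
\end{proof}

We conclude with the consequence for the pluricanonical series.

\begin{corollary}\label{cor:pluri}
Let $p$ be odd, and let $\nu_K(T)$ be the number of positive integers $n\le T$ for which $|nK|$ is non-classical. If $\cX$ is supersingular and defined over a finite field, then $\nu_K(T)\asymp(\log T)^{g-1}$. Otherwise $\nu_K(T)=O((\log T)^{g-2})$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorems \ref{th:1} and \ref{th:2}. Let $\cX$ be supersingular and defined over a finite field. The class of $K-(2g-2)P_0$ has finite order $M$, and $p\nmid M$ because $J$ has no points of order $p$. Choose a power $\Lambda$ of $p$ such that $\cX$ is minimal over $\F_{\Lambda^2}$ and $P_0$ is rational. Replacing $\Lambda$ by a power, we can assume that it is divisible by the $p$-part of $g-1$ and congruent to $1$ modulo the prime-to-$p$ part of $(2g-2)M$. Let $\Phi$ be the Frobenius map over $\F_{\Lambda^2}$.

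Take $N=\Lambda^{t_1}+\dots+\Lambda^{t_{g-1}}$ with all $t_i\ge1$. Since $p$ is odd, $N-g+1=(n-1)(2g-2)$ for an integer $n\geq2$ with $M\mid n-1$. Then $nK\sim K+(N-g+1)P_0$, and $|nK|$ has dimension $N-1$. From $\Lambda^t(P-P_0)\sim\Phi^t(P)-P_0$ we obtain
$$nK-NP\sim K-\Phi^{t_1}(P)-\dots-\Phi^{t_{g-1}}(P)$$
for every $P\in\cX$. The right-hand side is an effective class, so $|nK|$ is non-classical. Lemma \ref{lem:count} gives the lower bound.
\end{proof}

\end{document}
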